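\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{\Delta}
\newcommand{\bD}{{\partial\Delta}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\tA}{\widetilde A}
\newcommand{\id}{{\bf I}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cR}{{\mathcal R}}
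\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[The order of the identity class]{The order of the identity class for boundary actions on affine buildings of type $\tA_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a torsion free group acting properly, cocompactly and in a type rotating manner on a building $\D$ of type $\tA_n$ and order $q$. Let $m$ be the order of the class of the identity in $K_0(C(\bD)\rtimes\G)$. We prove that $m^n$ divides the Euler-Poincar\'e characteristic $\chi(\G)$, and that the exponent $n$ is best possible. Robertson and Steger conjectured that $m=(q-1)/\gcd(3,q-1)$ for $\tA_2$ groups. We prove this for all torsion free $\tA_2$ groups, up to a factor whose square divides $q+1$, and so settle it for such groups whenever $q+1$ is square free. We also disprove Robertson's conjecture that $m$ depends only on $q$ and the covolume of $\G$.
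\end{abstract}

\maketitle

\section*{Introduction}

For a cocompact surface group acting on the circle, the identity of the crossed product defines a torsion class in $K_0$, by a theorem of A.~Connes \cite{connes}. For a free group $\G$ of finite rank at least two, acting on the boundary of a tree, the corresponding class has order $|\chi(\G)|$. This article shows that on a building of type $\tA_n$ the $n$-th power of the order divides $\chi(\G)$.

Let $\D$ be a locally finite thick building of type $\tA_n$ and order $q$, where $n\ge2$. Its boundary $\bD$ is the compact space of chambers at infinity. Let $\G$ be a torsion free discrete group of type rotating automorphisms of $\D$, with a finite number $n_0$ of vertex orbits. Examples are the torsion free lattices in $\PGL(n+1,\FF)$, for a non-archimedean local field $\FF$, and then $\bD$ is the Furstenberg boundary. Counting cells in $\G\backslash\D$ gives \cite[Section 4]{r1}
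\begin{equation}\label{chi}
\chi(\G)=\frac{n_0}{n+1}\prod_{i=1}^n(1-q^i).
\end{equation}
Write $m=m(\G)$ for the order of the class $[\id]$ of the identity in $K_0(C(\bD)\rtimes\G)$.

G.~Robertson \cite{r1} proved that $m$ divides $n_0(q-1)$ for odd $n$ and $n_0(q^2-1)$ for even $n$. He also proved that $m\mid\chi(\G)$ for $n=2$, and suggested that this holds for all $n$. That divisibility can be deduced from the Gysin sequence of H.~Emerson and R.~Meyer \cite{em}, because $\bD$ maps equivariantly into the visual boundary of $\D$. Bounds for other types of building are given in \cite{r2}. All these bounds are linear in the covolume $n_0$. The following one grows like $n_0^{1/n}$. Here $v_\ell$ denotes the $\ell$-adic valuation.

\begin{main}\label{A}
Let $\G$ be a torsion free discrete group of type rotating automorphisms, acting cocompactly on a building of type $\tA_n$ and order $q$, where $n\ge2$.
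\begin{itemize}
\item[(1)] $m^n$ divides $\chi(\G)$.
\item[(2)] Let $\ell>n+1$ be a prime dividing $q-1$. Then $v_\ell(m)\ge v_\ell(q-1)$, with equality if $\ell^n\nmid n_0$.
\item[(3)] For every $n\ge2$ and every prime power $q$ there is such a lattice in $\PGL(n+1,\FF_q((X)))$ with $v_\ell(m^n)=v_\ell(\chi(\G))>0$ for all primes $\ell$ as in {\rm(2)}. Thus the exponent in {\rm(1)} cannot be increased.
\end{itemize}
\end{main}

An \emph{$\tA_2$ group} is a type rotating group acting freely and transitively on the vertices of an $\tA_2$ building \cite{cmsz}. It may have $3$-torsion. For such a group, Robertson and T.~Steger \cite[Section 8]{rs} proved that $m$ divides $q^2-1$ and is a multiple of
\[
m_0=\frac{q-1}{\gcd(3,q-1)}.
\]
On the basis of computer calculations they conjectured that $m=m_0$. For $q\not\equiv1\pmod3$ this was proved for groups of Tits type by A.~Vdovina \cite{v} and by O.~King and Robertson \cite{kr}. The latter authors treat more generally the \emph{S-invariant} groups, whose triangle presentation is invariant under a Singer group, and certain twists of these. Parts (a) and (b) of the next result need no symmetry, and apply to exotic buildings as well as linear ones.

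\begin{main}\label{B}
Let $\G$ be an $\tA_2$ group of order $q$. If $q\equiv1\pmod 3$, assume that $\G$ is torsion free. Then $m=sm_0$, where $s^2$ divides $q+1$ and $s$ divides the exponent of $\G^{\rm ab}$. Moreover $m=m_0$ in each of the following cases.
\begin{itemize}
\item[(a)] $q+1$ is divisible neither by $8$ nor by the square of an odd prime.
\item[(b)] $\G$ is torsion free, and $q+1$ is not divisible by $8$, by $27$, or by the square of a prime $\ell\ge5$.
\item[(c)] $\G$ is S-invariant.
\end{itemize}
\end{main}

Case (a) includes a set of primes $q$ of positive density \cite{mi}. Case (c) is new only for $q\equiv1\pmod3$, and it completes the proof of the conjecture for groups of Tits type. The conjecture is not proved here in full; Remark \ref{open} describes what remains.

A broader conjecture in \cite[Remark 4.4]{r1} is that, for the groups in Theorem \ref{A}, the order $m$ depends only on $q$ and $n_0$. This is false.

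\begin{main}\label{C}
Let $\G$ be as in Theorem \ref{A}, with $n=2$.
\begin{itemize}
\item[(1)] If $\G$ preserves types, then $m=s(q-1)$, where $s^2$ divides $n_0(q+1)/3$.
\item[(2)] There are torsion free lattices $\G_1,\G_2$ in $\PGL(3,\FF_4((X)))$, each with $n_0=3$, such that $m(\G_1)=3$ and $m(\G_2)=1$.
\end{itemize}
\end{main}

The proofs in \cite{r1,r2,kr} take linear combinations of relations in $K_0$. We instead lift a character of $K_0$ to a real valued function on edges, and express $\chi(\G)$ as a sum of determinants formed from that function. Each of $n$ columns then contributes a factor $m$.

The motivation is geometric, although no algebraic geometry is used. For a cocompact quotient of Drinfeld's symmetric space, $|\chi(\G)|$ is the degree of $\mathcal O(1)$. Since units on that space correspond to integer valued measures on projective space (van der Put, Gekeler \cite{ge}), an invariant measure modulo $m$ resembles an $m$-th root of $\mathcal O(1)$. Determinants of a similar kind occur in de Shalit's work on residues \cite{ds}, and for $n=2$ the computation is in the spirit of Garland's method \cite{ga}.

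Section \ref{S1} describes the boundary sets that are needed. The upper bound is proved in Section \ref{S2} and the lower bound in Section \ref{S3}. Section \ref{S4} refines both when $n=2$, and Section \ref{S5} deals with the two conjectures.

\section{Partitions of the boundary}\label{S1}

From now on $\G$ is a type rotating group acting freely on the vertices of $\D$, with $n_0<\infty$ orbits. Torsion is allowed unless it is explicitly excluded, and $\chi(\G)$ always denotes the right side of \eqref{chi}. The groups in Theorem \ref{A} are of this kind, and none of their nontrivial elements stabilizes a simplex \cite[Lemma 2.1]{r1}. There is a natural $\G$-invariant homomorphism
\[
C(\bD,\ZZ)\to K_0(C(\bD)\rtimes\G),\qquad b\mapsto[b].
\]

Let $\tau(x)\in\ZZ/(n+1)\ZZ$ be the type of a vertex $x$. A \emph{directed chamber} based at $x_0$ is a list $r=(x_0,\dots,x_n)$ of the vertices of a chamber, with $\tau(x_{i+1})=\tau(x_i)+1$. Indices are read modulo $n+1$. Let $\fD$ be the finite set of $\G$-orbits of directed chambers.

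The neighbours $y$ of a vertex $x$ are the proper nonzero subspaces of a projective geometry $\Pi(x)$ of order $q$. The dimension of $y$ is $\tau(y)-\tau(x)\in\{1,\dots,n\}$, so that points have dimension one. There are $N=1+q+\dots+q^n$ points. The directed chambers based at $x$ correspond to the complete flags in $\Pi(x)$, and therefore
\begin{equation}\label{count}
\#\fD=n_0N\prod_{i=1}^n\frac{1-q^i}{1-q}.
\end{equation}

Each $\w\in\bD$ is represented by a unique sector $[x,\w)$ with base vertex $x$. The base chamber of this sector contains exactly one point $\pi_x(\w)$ of $\Pi(x)$. The map $\pi_x$ is locally constant and onto the set of points. For a subspace $y$ of $\Pi(x)$, let $u(x,y)$ be the indicator function of
\[
\{\w\in\bD\ ;\ \pi_x(\w)\subseteq y\},
\]
and put $u(x,x)=0$. Let $B_x\subset C(\bD,\ZZ)$ be the free abelian group with basis the functions $u(x,p)$, where $p$ runs through the points of $\Pi(x)$. These basis elements have sum $\id$.

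\begin{lemma}\label{partition}
Let $(x_0,\dots,x_n)$ be a directed chamber, and let $u_i=u(x_i,x_{i+1})$. Then $u_0+\dots+u_n=\id$, and for all $j$ and $0\le k\le n$,
\[
u(x_j,x_{j+k})=u_j+\dots+u_{j+k-1}.
\]
Consequently $u_{j+k}$ is a sum of $q^k$ basis elements of $B_{x_j}$.
\end{lemma}

\begin{proof}
Fix $\w\in\bD$. Some apartment contains both the chamber and a sector representing $\w$ \cite[Lemma 9.4]{ron}. Identify its vertex set with $\ZZ^{n+1}/\ZZ(1,\dots,1)$ in such a way that $x_{i+1}=x_i+e_i$, where $e_0,\dots,e_n$ is the standard basis. As $x$ varies in the apartment, the sectors $[x,\w)$ are translates of each other. Hence there is an index $h$ with $\pi_x(\w)=x+e_h$ for all such $x$.

For $1\le k\le n$, the vertex $x_j+e_h$ is equal or adjacent to $x_{j+k}=x_j+e_j+\dots+e_{j+k-1}$ exactly when $h\in\{j,\dots,j+k-1\}$. This proves both identities at $\w$. The last assertion holds because a subspace of dimension $k+1$ has $q^k$ points outside a given subspace of dimension $k$.
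\end{proof}

\section{The $\tA_n$ result}\label{S2}

A \emph{directed edge} is a pair $(x,p)$, where $p$ is a point of $\Pi(x)$.

\begin{definition}
A \emph{weight of mass} $\e\in\RR$ is a $\G$-invariant real valued function $f$ on the directed edges, such that $\sum_pf(x,p)=\e$ for every vertex $x$. It defines homomorphisms $f_x:B_x\to\RR$ by $f_x(u(x,p))=f(x,p)$. For a directed chamber $r=(x_0,\dots,x_n)$, put
\[
\delta_f(r)=\det\big(f_{x_j}(u_i)\big)_{0\le i,j\le n}.
\]
\end{definition}

The entries are defined, by Lemma \ref{partition}. The number $\delta_f(r)$ depends only on the orbit $\G r$. It is unchanged by a cyclic shift of $r$, which permutes the rows and the columns in the same way.

\begin{proposition}\label{identity}
For every weight $f$ of mass $\e$,
\[
\sum_{r\in\fD}\delta_f(r)=(n+1)\,\chi(\G)\,\e^{n+1}.
\]
\end{proposition}

\begin{proof}
We first show that the left side depends only on $\e$. The weights of mass $\e$ form an affine space, so it suffices to prove that the derivative of $\sum_r\delta_{f+th}(r)$ at $t=0$ vanishes for every weight $h$ of mass zero.

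Fix a vertex $x$. Let $0\le k\le n$, and let $x_1\subset\dots\subset x_k$ be a flag in $\Pi(x)$ with $\dim x_i=i$. Put $w_i=u(x,x_i)$ and $w_0=0$, and define
\[
d_k(x_1,\dots,x_k)=\det
\begin{pmatrix}
h_x(w_1)&f_{x_1}(w_1)&\cdots&f_{x_k}(w_1)\\
\vdots&\vdots&&\vdots\\
h_x(w_k)&f_{x_1}(w_k)&\cdots&f_{x_k}(w_k)\\
h_x(\id)&f_{x_1}(\id)&\cdots&f_{x_k}(\id)
\end{pmatrix}.
\]
The entries are defined because the flag extends to a chamber. Let $S_k(x)$ be the sum of $d_k$ over all such flags. In particular $S_0(x)=h_x(\id)=0$.

Differentiating $\delta_{f+th}(r)$ gives $n+1$ terms, one for each column. By cyclic symmetry, each column makes the same contribution to the sum over $\fD$. Consider the term for column $0$, and replace its rows by their partial sums. By Lemma \ref{partition}, the result is $d_n(x_1,\dots,x_n)$, with $x=x_0$. Since $\G$ acts freely on vertices, the derivative is therefore $(n+1)\sum_xS_n(x)$, where $x$ runs through representatives of the vertex orbits.

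We claim that
\begin{equation}\label{recursion}
S_k(x)=\e\,S_{k-1}(x),\qquad 1\le k\le n.
\end{equation}
The last row of the matrix is $(0,\e,\dots,\e)$. Expanding along it gives $d_k=\e\sum_{j=1}^k(-1)^{k+j}d_{k,j}$, where $d_{k,j}$ is the minor which omits the last row and the column of $f_{x_j}$. In this minor, $x_j$ occurs only in the row of $w_j$. Sum over $x_j$, keeping the other members of the flag fixed.

If $j<k$, there are $q+1$ choices for $x_j$. Each point of $x_{j+1}$ outside $x_{j-1}$ lies in exactly one of them, so that
\[
\sum_{x_j}w_j=w_{j+1}+q\,w_{j-1}.
\]
The summed row is thus a combination of the other rows, and $\sum_{x_j}d_{k,j}=0$. If $j=k$, then each point outside $x_{k-1}$ lies in exactly one $x_k$, so that
\[
\sum_{x_k}w_k=\id+c\,w_{k-1}
\]
for some integer $c$. Hence $\sum_{x_k}d_{k,k}=d_{k-1}(x_1,\dots,x_{k-1})$. This proves \eqref{recursion}, and it follows that $S_n(x)=0$.

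It remains to evaluate the sum for the constant weight $f=\e/N$. By Lemma \ref{partition}, the matrix defining $\delta_f(r)$ is then $(\e/N)\sum_{k=0}^nq^kP^k$, where $P$ is the matrix of a cyclic permutation of order $n+1$. Now
\[
(I-qP)\sum_{k=0}^nq^kP^k=(1-q^{n+1})I,\qquad\det(I-qP)=1-q^{n+1}.
\]
Therefore $\delta_f(r)=\e^{n+1}(1-q)^n/N$. Multiplying by \eqref{count} gives the result.
\end{proof}

\begin{definition}
Let $\psi:K_0(C(\bD)\rtimes\G)\to\QQ/\ZZ$ be a homomorphism with $\psi[\id]=1/d$, where $d$ is a positive integer. A \emph{lift} of $\psi$ is a weight $f$ of mass $1/d$ such that $f_x(b)\equiv\psi[b]\pmod\ZZ$ for every vertex $x$ and every $b\in B_x$.
\end{definition}

Lifts exist. Choose a rational representative of $\psi[u(x,p)]$ for each orbit of directed edges. Then correct the mass at each vertex orbit by adding an integer on one orbit of edges. This is possible because distinct edges with the same origin lie in distinct orbits.

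\begin{theorem}\label{upper}
The order $m$ is finite, and $m^n$ divides $(n+1)\chi(\G)$. If $\G$ is torsion free, then $m^n$ divides $\chi(\G)$.
\end{theorem}

\begin{proof}
Put $d=m$ if $m$ is finite, and otherwise let $d$ be any positive integer. Since $\QQ/\ZZ$ is divisible, there is a homomorphism $\psi$ with $\psi[\id]=1/d$. Let $f$ be a lift of $\psi$, and put $\e=1/d$.

Every column of the matrix $(f_{x_j}(u_i))$ has sum $\e$ and is congruent modulo $\ZZ$ to $(\psi[u_i])_i$. Subtract column $0$ from the other columns, which then become integral. Next add all the other rows to row $0$, which becomes $(\e,0,\dots,0)$. This shows that $\delta_f(r)\in\e\ZZ$. By Proposition \ref{identity}, $(n+1)\chi(\G)\e^n$ is an integer. In particular $d$ is bounded, so $m$ is finite.

If $\G$ is torsion free, the cyclic shifts act freely on $\fD$ and preserve $\delta_f$. The sum in Proposition \ref{identity} then lies in $(n+1)\e\ZZ$, and so $\chi(\G)\e^n\in\ZZ$.
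\end{proof}

This proves Theorem \ref{A}(1).

\section{Lower bounds}\label{S3}

For a directed chamber $r=(x_0,\dots,x_n)$, let $\Om(r)$ be the nonempty clopen set of those $\w$ for which $r$ is the base chamber of $[x_0,\w)$. Let $p_r$ be its indicator function. For $1\le k\le n$, let $\fS_k(r)$ be the set of base chambers of the sectors $[x_k,\w)$ with $\w\in\Om(r)$, each of them based at $x_k$. It is shown in \cite[Section 2]{r1} that
\begin{equation}\label{shift}
\Om(r)=\bigsqcup_{s\in\fS_k(r)}\Om(s),\qquad\#\fS_k(r)=q^{k(n+1-k)}.
\end{equation}
The next lemma says that \eqref{shift} gives a presentation of $C(\bD,\ZZ)$. For related descriptions, see \cite{rs,r2}.

\begin{lemma}\label{extend}
Let $\mu$ be a function from the directed chambers to $\QQ/\ZZ$, such that
\begin{equation}\label{additive}
\mu(r)=\sum_{s\in\fS_k(r)}\mu(s)\qquad\text{for all $r$ and $k$}.
\end{equation}
Then there is a unique homomorphism $\overline\mu:C(\bD,\ZZ)\to\QQ/\ZZ$ with $\overline\mu(p_r)=\mu(r)$ for all $r$.
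\end{lemma}

\begin{proof}
The vertices of a sector have coordinates $\nu\in\NN^n$. Let $r_\nu(x,\w)$ be the base chamber of the subsector of $[x,\w)$ whose base vertex has coordinates $\nu$. Put $\fS_\nu(r)=\{r_\nu(x_0,\w)\,;\,\w\in\Om(r)\}$. Coordinates add on passing to subsectors, so induction gives
\begin{equation}\label{iterate}
\Om(r)=\bigsqcup_{s\in\fS_\nu(r)}\Om(s),\qquad\mu(r)=\sum_{s\in\fS_\nu(r)}\mu(s).
\end{equation}
Fix a vertex $x$. Let $\cR_\nu$ be the union of the sets $\fS_\nu(r)$ with $r$ based at $x$, and let $\cR=\bigcup_\nu\cR_\nu$. The sets $\Om(s)$, $s\in\cR_\nu$, are the fibres of $\w\mapsto r_\nu(x,\w)$. These clopen partitions become finer as $\nu$ increases, and together they separate points. By \eqref{iterate}, there is a unique homomorphism $\overline\mu$ with $\overline\mu(p_s)=\mu(s)$ for all $s\in\cR$.

Now let $r$ be arbitrary, and let $\w\in\Om(r)$. The sectors $[x_0,\w)$ and $[x,\w)$ have a common vertex, so $r_\nu(x_0,\w)\in\cR$ for some $\nu$. This remains true for larger $\nu$ and for nearby $\w$. By compactness, $\fS_\nu(r)\subset\cR$ for some $\nu$. Then \eqref{iterate} gives $\overline\mu(p_r)=\mu(r)$.
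\end{proof}

To pass from coinvariants to $K$-theory we use a standard argument with the Atiyah-Hirzebruch spectral sequence; compare \cite{py}.

\begin{lemma}\label{compare}
Let $\G$ be torsion free, and let $\ell$ be a prime with $2\ell-1>n$. Then the natural map
\[
H_0(\G;C(\bD,\ZZ))\to K_0(C(\bD)\rtimes\G)
\]
is injective after localization at $\ell$.
\end{lemma}

\begin{proof}
It suffices to treat the reduced crossed product. Since $\G$ acts properly on a locally finite Euclidean building, its Baum-Connes assembly map is injective for all coefficient algebras \cite{ks}. This map agrees with the Davis-L\"uck assembly map \cite{kranz}. As $\G$ is torsion free, its domain for the algebra $C(\bD)$ is therefore $\pi_*({\bf K}(C(\bD))_{h\G})$, the homotopy of the homotopy orbits of the $K$-theory spectrum.

For a profinite set $Z=\varprojlim Z_i$, let $\mathbb S^Z$ be the homotopy colimit of the finite products $\mathbb S^{Z_i}$ of sphere spectra. Since $K$-theory commutes with finite products and direct limits, ${\bf K}(C(Z))\simeq KU\wedge\mathbb S^Z$, naturally in $Z$. The domain of the assembly map is thus $KU_*(Y)$, where $Y=(\mathbb S^{\bD})_{h\G}$. The spectrum $\mathbb S^{\bD}$ has integral homology $C(\bD,\ZZ)$, concentrated in degree zero. Hence
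\[
H_p(Y;\ZZ)=H_p(\G;C(\bD,\ZZ)),
\]
and this vanishes unless $0\le p\le n$.

The map in the statement is the edge map $H_0(Y;\ZZ)\to KU_0(Y)$ of the Atiyah-Hirzebruch spectral sequence, followed by assembly. By the Adams splitting \cite{adams}, $KU_{(\ell)}$ is a sum of suspensions of a spectrum whose homotopy lies in degrees divisible by $2\ell-2$. So after localization at $\ell$ the differentials $d^j$ vanish for $2\le j<2\ell-1$. They vanish for $j>n$ for reasons of dimension. The edge map is therefore injective at $\ell$.
\end{proof}

\begin{corollary}\label{lower}
Let $\G$ be torsion free, and let $\mu$ be a $\G$-invariant solution of \eqref{additive}. Let $d$ be the order of $\overline\mu(\id)$ in $\QQ/\ZZ$. Then $v_\ell(d)\le v_\ell(m)$ whenever $2\ell-1>n$. If $n=2$, then $d$ divides $m$.
\end{corollary}

\begin{proof}
By uniqueness, $\overline\mu$ is $\G$-invariant, so it factors through $H_0(\G;C(\bD,\ZZ))$. Apply Lemma \ref{compare}.
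\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts {\rm(2)} and {\rm(3)}]
By \eqref{shift}, the constant function $\mu=1/(q-1)$ satisfies \eqref{additive}. The number of complete flags in $\Pi(x)$ is congruent to $(n+1)!$ modulo $q-1$, so $\overline\mu(\id)=(n+1)!/(q-1)$. Let $\ell>n+1$ be a prime dividing $q-1$. Corollary \ref{lower} gives $v_\ell(m)\ge v_\ell(q-1)$.

For $1\le i\le n$ we have $(q^i-1)/(q-1)\equiv i\not\equiv0\pmod\ell$. Hence
\[
n\,v_\ell(m)\le v_\ell(\chi(\G))=v_\ell(n_0)+n\,v_\ell(q-1).
\]
This proves (2).

D.~Cartwright and Steger \cite{cs} constructed a subgroup of $\PGL(n+1,\FF_q((X)))$ which acts freely and transitively on the vertices of the building. Let $\G$ be its type preserving subgroup, so that $n_0=n+1$. An element of $\G$ of finite order stabilizes a simplex, hence fixes a vertex, and so is trivial. Since $v_\ell(n_0)=0$, statement (3) follows from the displayed formula and (2).
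\end{proof}

\section{The $\tA_2$ result}\label{S4}

Let $n=2$. A directed edge $a$ has an origin $o(a)$ and a terminal vertex $t(a)$, and we write $u(a)=u(o(a),t(a))$. A directed chamber is now written as a triple $(a,b,c)$ of consecutive directed edges, and is based at $o(a)$.

The points of the plane $\Pi(x)$ are the edges with origin $x$, and its lines are the edges with terminal vertex $x$. The directed chamber $(a,b,c)$ corresponds to the flag consisting of the point $a$ and the line $c$. Let $\lambda(a)$ be the set of $q+1$ edges which follow $a$ in some chamber, and let $\lambda^*(a)$ be the set of $q+1$ edges which precede it.

Consider the following relations for a $\G$-invariant function $f$ on directed edges, with values in an abelian group containing an element $\e$.
\begin{subequations}\label{rel}
\begin{align}
\sum_{o(a)=x}f(a)&=\e&&\text{for each vertex $x$},\label{V}\\
f(a)+\sum_{b\in\lambda(a)}f(b)&=\e&&\text{for each edge $a$},\label{E}\\
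f(a)+f(b)+f(c)&=\e&&\text{for each chamber $(a,b,c)$}.\label{T}
\end{align}
\end{subequations}
By Lemma \ref{partition}, they hold in $K_0$ with $f(a)=[u(a)]$ and $\e=[\id]$. For $\tA_2$ groups these are the relations studied in \cite{kr}. The \emph{dual relations} are obtained by replacing $o$ with $t$ and $\lambda$ with $\lambda^*$.

In this dimension the upper bound can be improved by a factor of two.

\begin{proposition}\label{two}
If $m$ is even, then the integer $3\chi(\G)/m^2$ is even.
\end{proposition}

\begin{proof}
Choose $\psi$ with $\psi[\id]=\e=1/m$, and let $f$ be a lift of $\psi$. Then \eqref{V} holds in $\RR$, and the numbers
\[
R(a)=f(a)+\sum_{b\in\lambda(a)}f(b)-\e,\qquad R(r)=f(a)+f(b)+f(c)-\e
\]
are integers, where $r=(a,b,c)$. Sums over $a$ and $r$ below are taken over $\G$-orbits. Put $n_1=n_0N$ and $n_2=n_0N(q+1)/3$, so that $\chi(\G)=n_0-n_1+n_2$. Also put $Q=\sum_af(a)^2$ and $M=\sum_rf(a)f(b)$. Two distinct points of a projective plane lie on exactly one line, and so
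\[
\sum_a\Big(\sum_{b\in\lambda(a)}f(b)\Big)^2=qQ+n_0\e^2.
\]
Since $\sum_af(a)=n_0\e$, expanding the squares gives
\begin{align*}
\tfrac13\sum_rR(r)^2&=(q+1)Q+2M+\big(n_2-2(q+1)n_0\big)\e^2,\\
\sum_aR(a)^2&=(q+1)Q+2M+\big(n_1+n_0-2(q+2)n_0\big)\e^2.
\end{align*}
The difference is $\chi(\G)\e^2$. Similarly
\[
\tfrac13\sum_rR(r)-\sum_aR(a)=\big((q+1)n_0-n_2-(q+2)n_0+n_1\big)\e=-\chi(\G)\e.
\]
It follows that
\[
\frac{3\chi(\G)}{m^2}(m+1)=\sum_rR(r)\big(R(r)-1\big)-3\sum_aR(a)\big(R(a)-1\big).
\]
The right side is even, and $m+1$ is odd.
\end{proof}

For torsion free groups, the edge relations and their duals determine $m$ exactly.

\begin{proposition}\label{criterion}
Let $\G$ be torsion free, and let $d$ be a positive integer. Then $d$ divides $m$ if and only if both \eqref{rel} and the dual relations have $\G$-invariant solutions in $\QQ/\ZZ$ with $\e=1/d$.
\end{proposition}

\begin{proof}
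If $d\mid m$, choose $\psi$ with $\psi[\id]=1/d$. Then $f(a)=\psi[u(a)]$ solves \eqref{rel}. Replacing $\tau$ with $-\tau$ reverses the edges without changing the boundary action, and so gives a solution of the dual relations.

Conversely, let $f$ solve \eqref{rel} and let $g$ solve the dual relations. We first construct a $\G$-invariant function $\mu$ on directed chambers such that
\begin{gather}
\mu(a,b,c)-\mu(c,a,b)=f(a)-g(b),\label{mu1}\\
\sum_{b,c}\mu(a,b,c)=f(a),\qquad\sum_{b,c}\mu(b,c,a)=g(a).\label{mu2}
\end{gather}
The sums in \eqref{mu2} are over the chambers containing $a$. On each chamber, the right sides of the three equations \eqref{mu1} have sum zero. Since $\G$ acts freely on chambers, \eqref{mu1} has an invariant solution $\mu$. Define
\[
\kappa(a)=f(a)-\sum_{b,c}\mu(a,b,c),\qquad\kappa^*(a)=g(a)-\sum_{b,c}\mu(b,c,a).
\]
By \eqref{mu1}, \eqref{E} and the dual of \eqref{E},
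\[
\kappa(a)-\kappa^*(a)=f(a)-g(a)+\sum_{b\in\lambda(a)}f(b)-\sum_{c\in\lambda^*(a)}g(c)=0.
\]
For each vertex $x$, the sums $\sum_{o(a)=x}\kappa(a)$ and $\sum_{t(a)=x}\kappa^*(a)$ are both equal to $\e-\sum_r\mu(r)$, where $r$ runs through the directed chambers based at $x$. Thus $\kappa$ is a $1$-cycle on $\G\backslash\D$ with coefficients in $\QQ/\ZZ$.

The group $\G$ has property (T) \cite{zuk}, so $\G^{\rm ab}$ is finite, and
\[
H_1(\G\backslash\D;\QQ/\ZZ)=\G^{\rm ab}\otimes\QQ/\ZZ=0.
\]
Hence there is an invariant function $z$ on undirected chambers such that $\kappa(a)$ is the sum of $z$ over the chambers containing $a$. Replacing $\mu$ with $\mu+z$ preserves \eqref{mu1} and achieves \eqref{mu2}.

We now check \eqref{additive} for $r=(a,b,c)$. In an apartment containing $[o(a),\w)$, where $\w\in\Om(r)$, the corresponding member of $\fS_1(r)$ is the translate of $r$ along $a$. It is therefore a flag (point $a'$, line $c'$) in $\Pi(t(a))$ with $c'\in\lambda^*(b)\setminus\{a\}$ and $a'\ne b$. There are $q^2$ such flags, so all of them occur, by \eqref{shift}. Summing first over $a'$ and then over $c'$ gives
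\begin{align*}
\sum_{s\in\fS_1(r)}\mu(s)&=\big(\e-g(b)-g(a)\big)-\big(f(b)-\mu(b,c,a)\big)\\
&=g(c)-f(b)+\mu(b,c,a)=\mu(a,b,c).
\end{align*}
In the same way, $\fS_2(r)$ consists of the flags (point $a'$, line $c'$) in $\Pi(t(b))$ with $a'\in\lambda(b)\setminus\{c\}$ and $c'\ne b$. Therefore
\begin{align*}
\sum_{s\in\fS_2(r)}\mu(s)&=\big(\e-f(b)-f(c)\big)-\big(g(b)-\mu(c,a,b)\big)\\
&=f(a)-g(b)+\mu(c,a,b)=\mu(a,b,c).
\end{align*}
Finally $\overline\mu(\id)=\e$, by \eqref{mu2} and \eqref{V}. Corollary \ref{lower} shows that $d\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(1)}]
For an edge $a$ with $\tau(o(a))=i$, put
\[
f(a)=\frac{q^i}{q^3-1},\qquad g(a)=\frac{q^{2i}}{q^3-1}\qquad\text{in }\QQ/\ZZ.
\]
These values depend only on $i$ modulo $3$, and they are invariant because $\G$ preserves types. In each of the relations \eqref{rel} for $f$, and each of the dual relations for $g$, the left side has the form
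\[
\frac{q^j(1+q+q^2)}{q^3-1}\equiv\frac1{q-1}\pmod\ZZ.
\]
By Proposition \ref{criterion}, $m=s(q-1)$ for an integer $s$. By Theorem \ref{upper}, $m^2$ divides $\chi(\G)=(q-1)^2\,n_0(q+1)/3$.
\end{proof}

\section{$\tA_2$ groups and the two conjectures}\label{S5}

An $\tA_2$ group has one generator for each orbit of directed edges, and one relation $abc=1$ for each orbit of chambers. The $1$-skeleton of $\D$ is its Cayley graph. The group has torsion exactly when one of the relations has the form $aaa=1$ \cite{cmsz}.

\begin{proof}[Proof of Theorem \ref{B}]
By \cite[Proposition 8.3]{rs}, $m=sm_0$ for an integer $s$. Since $n_0=1$,
\begin{equation}\label{ratio}
\frac{\chi(\G)}{m^2}=
\begin{cases}
3(q+1)/s^2&\text{if $q\equiv1\pmod3$},\\
(q+1)/(3s^2)&\text{otherwise}.
\end{cases}
\end{equation}
Apply Theorem \ref{upper}. In the first case $\G$ is torsion free, so $s^2\mid3(q+1)$. As $3\nmid q+1$, this implies $s^2\mid q+1$. In the second case $3\chi(\G)/m^2$ is an integer, and again $s^2\mid q+1$.

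If $s$ is even, then Proposition \ref{two} shows that $(q+1)/s^2$ is even, so $8\mid q+1$. This proves (a). If $3\mid s$, then $q\equiv2\pmod3$. For torsion free $\G$ the ratio \eqref{ratio} is an integer, so $27\mid q+1$. This proves (b).

For an S-invariant group, King and Robertson \cite{kr} show that $(q-1)[\id]=0$. Thus $s$ divides $\gcd(3,q-1)$. It also divides $q+1$, and so $s=1$. This proves (c).

Finally, choose $\psi$ with $\psi[\id]=1/m$. By \eqref{T}, the formula $\phi(a)=\psi[u(a)]-1/(3m)$ defines a homomorphism $\phi:\G\to\QQ/\ZZ$. By \eqref{V}, its value on a product of all $N$ generators is
\[
\frac{3-N}{3m}=-\frac{(q+2)\gcd(3,q-1)}{3s}.
\]
Since $s$ divides $q+1$, it is prime to $q+2$. The order of this value is therefore a multiple of $s$, and hence so is the exponent of $\G^{\rm ab}$.
\end{proof}

\begin{example}\label{ex}
The set $L=\{3,6,7,12,14\}$ is a perfect difference set in $\ZZ/21\ZZ$, and $4L=L$. The group
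\[
\G=\big\langle a_x,\ x\in\ZZ/21\ZZ\ \big|\ a_x\,a_{x+d}\,a_{x+5d}=1,\ \ x\in\ZZ/21\ZZ,\ d\in L\big\rangle
\]
is the $\tA_2$ group of Tits type with $q=4$. It is a lattice in $\PGL(3,\FF_4((X)))$; see \cite[I, Section 4]{cmsz} and \cite{kr}. It is torsion free, since $0\notin L$. The rules $a_x\mapsto1$ and $a_x\mapsto x \bmod 3$ define two homomorphisms from $\G$ onto $\ZZ/3\ZZ$. Let $\G_1$ and $\G_2$ be their respective kernels. Both have $n_0=3$ and $\chi=45$.
\end{example}

\begin{proof}[Proof of Theorem \ref{C}{\rm(2)}]
The group $\G_1$ preserves types. By part (1), $m(\G_1)=3s$ with $s^2\mid5$. Thus $m(\G_1)=3$.

In $K_0(C(\bD)\rtimes\G_2)$, let $\langle x\rangle$ be the class of $u(\gamma,\gamma a_x)$, where $\gamma\in\G_2$. For $j=0,1,2$, let $A_j$ be the sum of the seven classes $\langle x\rangle$ with $x\equiv j\pmod3$. Relation \eqref{V} says that $A_0+A_1+A_2=[\id]$. If $3\mid x$, then $a_x\in\G_2$. For such $x$, relation \eqref{T} with $d=3$ and relation \eqref{E} give
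\[
\langle x\rangle+\langle x+3\rangle+\langle x+15\rangle=[\id],\qquad
\langle x\rangle+\sum_{d\in L}\langle x+d\rangle=[\id].
\]
Summing over the seven values of $x$ yields
\[
3A_0=7[\id],\qquad4A_0+A_1+A_2=7[\id].
\]
Subtracting, $[\id]=A_0+A_1+A_2=0$.
\end{proof}

\begin{remark}\label{open}
For torsion free $\tA_2$ groups, Theorem \ref{B} proves the conjecture of Robertson and Steger for all prime powers $q<100$ except those in the table. The second row is the bound given by \eqref{ratio} and Proposition \ref{two}.

\medskip
\centerline{\small
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
$q$&7&23&31&47&49&53&71&79&97\\ \hline
$s$ divides&2&2&4&2&5&3&2&2&7\\ \hline
\end{tabular}}
\medskip

\noindent We do not know whether $s>1$ can occur. Groups with torsion raise a further difficulty at the prime $3$. For $q\equiv2\pmod3$ we exclude $3\mid s$ only when $9\nmid q+1$, and for $q\equiv1\pmod3$ Theorem \ref{upper} gives only $s^2\mid9(q+1)$. The relations \eqref{rel} alone cannot remove this last factor of $3$. Indeed, replacing $L$ with $L+7$ in Example \ref{ex} gives an $\tA_2$ group with torsion and with $m_0=1$, for which $f(a_x)=\frac19+\frac x3$ solves \eqref{rel} in $\QQ/\ZZ$ with $\e=\frac13$.
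\end{remark}

\end{document}
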